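# Three-body recombination near a $p$-wave resonance beyond leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the recombination of three identical fermions into a shallow $p$-wave dimer as an expansion in $\epsilon=R/l_{\rm d}$. Here $R$ is the effective range, $v$ is the scattering volume, and $l_{\rm d}=\sqrt{v/R}$. The amplitude is obtained in closed form through order $\epsilon^2\ln\epsilon$, at any ratio of collision energy to binding energy and in all partial waves. The only three-body input is the atom-dimer scattering length on resonance. At threshold, the known $v^{5/2}R^{1/2}$ law acquires the universal factor $1+4.163\,\epsilon+16.32\,\epsilon^2\ln(1/\epsilon)$. The coefficient $C$ of the thermal correction $Ck_T^2l_{\rm d}^2$ is found to the same order, with no cutoff and no truncation of the channel couplings. Unlike the existing estimate, it is negative unless the atom-dimer scattering length is several times $R$.

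## I. Introduction

Three-body recombination sets the lifetime of a single-component Fermi gas near a $p$-wave Feshbach resonance [1–4]. Its rate constant $\alpha_{\rm rec}$ vanishes as $E^2$ at small collision energy $E$ [5]. The two-body input is the expansion

$$
k^3\cot\delta_1=-\frac1v-\frac{k^2}{R}+O(k^4).\tag{1}
$$

For large positive $v$ there is a shallow dimer, and the atoms can recombine into it.

Suno, Esry, and Greene proposed $\alpha_{\rm rec}\propto|v|^{8/3}$ [6]. Jona-Lasinio, Pricoupenko, and Castin then showed in a two-channel model that the threshold rate into the shallow dimer grows as $v^{5/2}R^{1/2}$, and they found its coefficient [7]. Zhu, Yu, and Zhang recovered this law in a zero-range model and added a factor $1+Ck_T^2l_{\rm d}^2$, with $k_T^2=2\pi Mk_BT/\hbar^2$ [8]. Their $C$ depends on the position of a hard wall and neglects the couplings between atom-dimer partial waves. Both analytic results are of leading order in $\epsilon$. Related work treats losses into deep dimers at $v<0$ [9] and the connection with the scattering hypervolume [10].

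In this work we calculate the next two terms in $\epsilon$, which to our knowledge were not known. We also remove the restriction $El_{\rm d}^2\ll1$ from the amplitude. At low temperature the result is

$$
\langle\alpha_{\rm rec}\rangle_T=576\sqrt3\,\frac{\hbar}{M}\,v^{5/2}R^{1/2}k_T^4\,\mathcal A\left[1+Ck_T^2l_{\rm d}^2+\cdots\right],\tag{2}
$$

$$
\mathcal A=1+\left(9-\frac{8\pi}{3\sqrt3}\right)\left[\epsilon+\frac{64}{3\sqrt3\,\pi}\,\epsilon^2\ln\frac1\epsilon\right]+O(\epsilon^2).\tag{3}
$$

The coefficient $C$ is given to the same order in Eq. (30). The first new three-body parameters enter at order $\epsilon^2$, so we obtain every term that precedes them.

## II. Low-energy model

We set $\hbar=M=1$ and consider an isotropic interaction of finite range. The limit $v\to+\infty$ is taken with the other microscopic parameters fixed. We assume that no trimer lies at threshold on resonance; that exceptional case is discussed in Ref. [7].

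The two-body $t$ matrix corresponding to Eq. (1) is

$$
t(\mathbf k,\mathbf k';z)=12\pi\,\mathbf k\cdot\mathbf k'\,\tau(z),\qquad \tau^{-1}(z)=\frac1v+\frac zR+(-z-i0)^{3/2}.\tag{4}
$$

Near the dimer pole, $\tau\simeq Z/(z+\kappa^2)$, where

$$
\kappa\, l_{\rm d}=1+\tfrac12\epsilon+O(\epsilon^2),\qquad Z/R=1+\tfrac32\epsilon+O(\epsilon^2).\tag{5}
$$

The normalized dimer wave function is $\phi_i(\mathbf k)=-\sqrt{12\pi Z}\,k_i/(k^2+\kappa^2)$.

The incoming atoms have momenta $\mathbf p_n$ in the center-of-mass frame. Define $\mathbf b_1=(\mathbf p_2-\mathbf p_3)/2$ and $\mathbf B_1=\sqrt3\,\mathbf p_1/2$, and cyclically. Then

$$
\mathbf b_n+i\mathbf B_n=e^{2\pi i(n-1)/3}\,\mathbf z,\qquad \mathbf z=\mathbf b+i\mathbf B,\qquad E=b^2+B^2 .
$$

The outgoing atom has momentum $\mathbf q$, with $\tfrac34q^2=E+\kappa^2$. We use the abbreviations

$$
\eta=\frac{\pi}{3\sqrt3},\qquad \beta=9-8\eta\approx4.163,\qquad \mathcal L=\ln\frac1\epsilon,\qquad \int_l=\int\frac{d^3l}{2\pi^2}.
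$$

## III. Equation for the atom-dimer amplitude

Let $\Psi_0$ be the antisymmetrized incoming plane wave, with prefactor $1/\sqrt6$ and unit volume. Write $\Psi=\Psi_0+\psi_1+\psi_2+\psi_3$ with

$$
\psi_n=\frac{\mathbf k_n\cdot\mathbf F(\mathbf l_n)}{E+i0-k_n^2-\tfrac34l_n^2},
$$

where $\mathbf l_n$ is the momentum of atom $n$ and $\mathbf k_n$ is the relative momentum of the other two. The Faddeev equation reads

$$
\mathbf F(\mathbf l_1)=12\pi\,\tau(E-\tfrac34l_1^2)\int\frac{d^3k_1}{(2\pi)^3}\,\mathbf k_1\,(\Psi_0+\psi_2+\psi_3).
$$

Its solution is

$$
\mathbf F(\mathbf l)=4\sqrt6\,\pi\,\tau(E-\tfrac34l^2)\Big[\sum_n(2\pi)^3\delta(\mathbf l-\mathbf p_n)\,\mathbf b_n+24\pi v\,\mathbf S(\mathbf l)\Big],
$$

$$
\mathbf S(\mathbf l)=\sum_{n=1}^3\mathcal T(\mathbf l,\mathbf p_n)\,\mathbf b_n\,\frac{\tau(b_n^2)}{v}.\tag{6}
$$

The $3\times3$ matrix $\mathcal T$ obeys an equation of the Skorniakov–Ter-Martirosian type, as in Refs. [7,9,11,12]:

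$$
\mathcal T(\mathbf q,\mathbf p)=\mathcal U(\mathbf q,\mathbf p)+6\int_l\mathcal U(\mathbf q,\mathbf l)\,\tau(E-\tfrac34l^2)\,\mathcal T(\mathbf l,\mathbf p),\tag{7}
$$

$$
\mathcal U=\mathcal V+\mathcal H,\qquad
\mathcal V_{ij}(\mathbf q,\mathbf p)=\frac{(\mathbf p+\mathbf q/2)_i\,(\mathbf q+\mathbf p/2)_j}{p^2+q^2+\mathbf p\cdot\mathbf q-E-i0}.\tag{8}
$$

The term $\mathcal H$ represents short distances. To find its form, split $\tau=\tau_<+\tau_>$ smoothly at a momentum $\Lambda\sim1/R$ in a finite-range version of the equation. Eliminating $\tau_>$ adds $6\mathcal V\tau_>(1-6\mathcal V\tau_>)^{-1}\mathcal V$ to the kernel, and the inverse exists by our assumption on trimers.

This operator involves only large internal momenta. It is therefore a power series in $\mathbf q$, $\mathbf p$, $E$, and $1/v$, as are the corrections from form factors and nonresonant interactions. Rotation and parity invariance give

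$$
\mathcal H_{ij}=c\,\delta_{ij}+R^2\times(\text{terms quadratic in }\mathbf q,\mathbf p,\sqrt E,\kappa)+\cdots.\tag{9}
$$

Powers of $\Lambda$ from the remaining integrals only redefine these coefficients. We drop them, as in dimensional regularization. If deep dimers exist, $c$ is complex with ${\rm Im}\,c\le0$.

Near the dimer pole, $\psi_1\to\boldsymbol\phi\cdot\mathbf A/(E+\kappa^2-\frac34l_1^2+i0)$ with $\mathbf A=24\pi v\sqrt{8\pi Z}\,\mathbf S$. Each of the three arrangements carries a flux $(2q/3\pi)\langle|\mathbf A|^2\rangle$, where the brackets average over $\hat{\mathbf q}$. As in Ref. [8], the number of events per unit time and volume at density $n$ is $n^3\alpha_{\rm rec}$, so $\alpha_{\rm rec}$ is one sixth of the total flux:

$$
\alpha_{\rm rec}=1536\,\pi^2\,qZv^2\,\big\langle|\mathbf S(\mathbf q)|^2\big\rangle.\tag{10}
$$

## IV. Perturbative solution

Inside loops we treat the $(-z)^{3/2}$ term as a perturbation, following the power counting of Ref. [13]. With $D_0=l^2-q^2-i0$,

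$$
6\tau=-\frac{8R}{D_0}-4\sqrt3\,R^2\,\frac{(l^2-\frac43E)^{3/2}-(\frac43\kappa^2)^{3/2}}{D_0^2}+\cdots.\tag{11}
$$

The kernel is dimensionless, so each iteration of Eq. (7) costs a factor $qR$. The first iteration has no logarithmic divergence, because the term of its integrand that falls as $l^{-3}$ is odd in $\mathbf l$. Logarithms first arise at order $R^2$.

The quadratic terms in Eq. (9) and the $k^4$ term in Eq. (1) enter at order $\epsilon^2$ without a logarithm. Hence, at any fixed $El_{\rm d}^2$,

$$
\mathcal T=\mathcal V+c+\mathcal T^{(1)}-\frac{8\sqrt3}{\pi}R^2\mathcal L\,\Gamma+O(\epsilon^2).\tag{12}
$$

From now on $\mathcal U$ means $\mathcal V+c$.

To evaluate $\mathcal T^{(1)}=-8R\int_l\mathcal U\mathcal U/D_0$, define

$$
D_1=(\mathbf l+\mathbf q/2)^2+\kappa^2,\qquad D_2=(\mathbf l+\mathbf p/2)^2-b^2-i0,\qquad I_A[f]=\int_l\frac{f}{\prod_{a\in A}D_a},
$$

where $b^2=E-\frac34p^2$. The contracted factors in $\mathcal V\mathcal V$ satisfy

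$$
(\mathbf q+\mathbf l/2)\cdot(\mathbf p+\mathbf l/2)=\tfrac12D_1+\tfrac12D_2-\tfrac34D_0+\rho,\qquad \rho=\mathbf p\cdot\mathbf q-\tfrac12p^2-\tfrac54q^2+E .
$$

With $n_{ij}=(\mathbf l+\mathbf q/2)_i(\mathbf l+\mathbf p/2)_j$, this gives

$$
\begin{aligned}
\mathcal T^{(1)}_{ij}=-8R\Big\{&\big(\tfrac12I_{01}+\tfrac12I_{02}-\tfrac34I_{12}+\rho I_{012}\big)[n_{ij}]+iqc^2\delta_{ij}\\
&+c\,I_{01}\big[(\mathbf l+\mathbf q/2)_i(\mathbf q+\mathbf l/2)_j\big]+c\,I_{02}\big[(\mathbf p+\mathbf l/2)_i(\mathbf l+\mathbf p/2)_j\big]\Big\}.
\end{aligned}\tag{13}
$$

Appendix A reduces all these integrals to elementary functions.

The coefficient of the logarithm is a polynomial, derived in Appendix C:

$$
\begin{aligned}
\Gamma_{ij}={}&\delta_{ij}\big[g_p(p^2+q^2)+2g_0q^2+g_EE\big]+g_d\big[p_ip_j+q_iq_j-\tfrac13\delta_{ij}(p^2+q^2)\big]\\
&+h_0\,q_ip_j+\tfrac12h_1\big(\delta_{ij}\,\mathbf p\cdot\mathbf q-p_iq_j\big)+h_2\big[\tfrac12(\delta_{ij}\,\mathbf p\cdot\mathbf q+p_iq_j)-\tfrac13q_ip_j\big],
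\end{aligned}\tag{14}
$$

$$
\begin{aligned}
g_p&=\tfrac{47}{24}-\tfrac{61}{18}\eta+(\tfrac7{12}-\tfrac13\eta)c, & g_0&=-\tfrac54+\tfrac73\eta+\tfrac43\eta c+(4\eta-1)c^2,\\
g_d&=\tfrac{19}{40}-\tfrac{17}{30}\eta+(\tfrac35\eta-\tfrac1{20})c, & g_E&=\tfrac23-\eta-\tfrac53c+(\tfrac23-\tfrac{20}3\eta)c^2,\\
h_0&=\tfrac{25}{144}(9-20\eta),\qquad h_1=\tfrac13\beta, & h_2&=\tfrac{21}{10}-\tfrac{61}{15}\eta .
\end{aligned}\tag{15}
$$

The constant $c$ is measurable. The atom-dimer scattering length is $a_{\rm ad}=8Z\,\mathcal T(0,0)$ at $E=-\kappa^2$. At this point $\mathcal V(0,\mathbf l)=\mathbf l\mathbf l/[2(l^2+\kappa^2)]$, and $\int_l(l^2+\kappa^2)^{-1}=-\kappa$ gives $\mathcal T^{(1)}=(1+\frac83c)\kappa R$. Thus

$$
\frac{a_{\rm ad}}{8R}=c+\Big(1+\frac{25}{6}c\Big)\epsilon+\frac{8\sqrt3}{\pi}g_E\,\epsilon^2\mathcal L+O(\epsilon^2).\tag{16}
$$

In particular, $c=a_*/8R$, where $a_*$ is the value of $a_{\rm ad}$ on resonance.

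Equations (6), (10), and (12)–(15) give $\alpha_{\rm rec}(\mathbf b,\mathbf B)$ through order $\epsilon^2\ln\epsilon$ at arbitrary $El_{\rm d}^2$. The rate at arbitrary $k_Tl_{\rm d}$ is its Gaussian average, defined in Appendix D. We next carry out the low-energy expansion explicitly.

## V. Recombination rate constant at threshold

Let $\mathbf S^{(0)}$ denote Eq. (6) with $\mathcal T=\mathcal U$. The one-loop correction is

$$
\mathbf S^{(1)}(\mathbf q)=-\frac{16}{\pi}qR\int_0^\infty\frac{y^2\,dy}{y^2-1-i0}\,\big\langle\mathcal U(\mathbf q,qy\mathbf m)\,\mathbf S^{(0)}(qy\mathbf m)\big\rangle_{\mathbf m},\tag{17}
$$

where $\mathbf m$ is a unit vector. We expand $\mathbf S^{(0)}$ in the incoming momenta, whose size we denote by $k$. All the terms kept below are integrable at $y=0$.

Since $\sum_n\mathbf b_n=0$, the expansion starts at order $k^2$. That term lies in the channel $J^P=1^+$, which consists of fields proportional to $\mathbf e\times\hat{\mathbf q}$. The constant $c$ does not act in this channel, and the kernel there is

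$$
\mathcal V_{1^+}(q,p)=-\frac{qp}2\Big\langle\frac{1-x^2}{q^2+p^2+qpx-E}\Big\rangle_x,\qquad \langle\cdots\rangle_x=\frac12\int_{-1}^1dx\cdots .
$$

Write $\mathcal T_{1^+}=-(p/3q)\,u(q,p)$. Because $\mathbf b_n\times\mathbf B_n$ is independent of $n$,

$$
\mathbf S_{1^+}=\sqrt3\,\frac{(\mathbf b\times\mathbf B)\times\mathbf q}{q^2}\;\frac13\sum_nu(q,p_n)\frac{\tau(b_n^2)}{v}.\tag{18}
$$

Let $\delta=(E-\frac45p^2)/q^2$. To first order in $E$ and $p^2$, the tree and one-loop terms are

$$
u^{(0)}=1+\delta,\qquad 
u^{(1)}=\frac8\pi qR\int_0^\infty dy\,\frac{y^2+\delta}{y^2-1-i0}\Big\langle\frac{1-x^2}{y^2+xy+a}\Big\rangle_x ,
$$

with $a=1-E/q^2$. Only ${\rm Re}\,u^{(1)}$ interferes with the tree term. The integrand is even under $(x,y)\to(-x,-y)$, and the residue theorem gives

$$
{\rm P}\!\int_{-\infty}^\infty\frac{y^2\,dy}{(y^2-1)(y^2+xy+a)}=\frac{\pi}{\sqrt{4a-x^2}}\left[1+\frac{a^2-1}{(1+a)^2-x^2}\right].
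$$

At $a=1$ this equals $\pi/\sqrt{4-x^2}$, and its $a$ derivative vanishes. Without the factor $y^2$, the value at $a=1$ has the opposite sign. Using $\langle(1-x^2)/\sqrt{4-x^2}\rangle_x=\frac{\sqrt3}2(1-\eta)$ and adding the $h_1$ term of Eq. (14), we find

$$
u=1+\delta+2\sqrt3\,(1-\eta)\,qR\,(1-\delta)+\frac{8\beta}{\sqrt3\,\pi}\,q^2R^2\mathcal L .\tag{19}
$$

An imaginary part of order $\epsilon$ is omitted here, since it changes the rate only at order $\epsilon^2$.

At threshold $q=q_0=2\kappa/\sqrt3$. The factor $Z/q_0$ contributes $1+\epsilon$, and $|u|^2$ contributes $1+8(1-\eta)\epsilon$ and the logarithm. Equation (10) becomes

$$
\alpha_{\rm rec}=\alpha_0\,\mathcal A\,|\mathbf b\times\mathbf B|^2,\qquad \alpha_0=1536\sqrt3\,\pi^2v^{5/2}R^{1/2},\tag{20}
$$

$$
\mathcal A=1+\beta\epsilon+\frac{64\beta}{3\sqrt3\,\pi}\,\epsilon^2\mathcal L+O(\epsilon^2).
$$

This is Eq. (3). The prefactor $\alpha_0$ agrees with Refs. [7,8], and neither correction contains a three-body parameter.

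For $R/v^{1/3}=0.1$, the two corrections are 13% and 6%. The local exponent is $d\ln\alpha_{\rm rec}/d\ln v=\frac52-\frac12\beta\epsilon+\cdots$. It approaches $5/2$ from below, so the leading correction moves it away from $8/3$.

## VI. Subleading correction in the energy

Different $J^P$ channels add incoherently in Eq. (10). The $E^3$ term has contributions from $1^+$, $1^-$, and $3^-$.

### A. Correction in the $1^+$ channel

In Eq. (18), the averages over $n$ of $b_n^2$ and $p_n^2$ are $E/2$ and $2E/3$. We may therefore replace $\delta$ by $7E/15q^2$ and $\tau/v$ by $1-\frac12El_{\rm d}^2$. Also, $q=q_0(1+E/2\kappa^2)$ to this order.

The rate is proportional to $Zq^{-1}|u|^2|\tau|^2$. Equations (5) and (19) then show that $\mathcal A$ in Eq. (20) is replaced by $\mathcal A-\mathcal B\,El_{\rm d}^2$, where

$$
\mathcal B=\frac45+\beta\epsilon+\frac{16\beta}{5\sqrt3\,\pi}\,\epsilon^2\mathcal L+O(\epsilon^2).\tag{21}
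$$

At leading order, the factors $q^{-1}$, $|u|^2$, and $|\tau|^2$ contribute $-\frac12$, $+\frac7{10}$, and $-1$ to $-\mathcal B$.

### B. Contribution from the $1^-$ channel

Define $Q_{ijk}={\rm Re}(z_iz_jz_k)$, its trace $Q_i=Q_{ikk}$, and its traceless part $\hat Q_{ijk}$. Summing over the cube roots of unity gives

$$
\sum_nb_{ni}\,p_{nj}\,p_{nk}=-Q_{ijk},\qquad \sum_nb_n^2\,\mathbf b_n=\tfrac34\mathbf Q .
$$

Expand $\mathcal V$ to second order in $\mathbf p$, as in Eq. (C1), and $\tau(b_n^2)$ to first order in $b_n^2$. The term of order $k^3$ is

$$
\begin{aligned}
q_0^2\,S_i^{(0)}(q_0y\mathbf m)={}&\frac1{y^2}\Big[-\tfrac3{10}Q_i+\tfrac{17}{20}m_i\,\mathbf m\cdot\mathbf Q+\hat Q_{imm}-\tfrac12m_i\hat Q_{mmm}\Big]\\
&-(\kappa l_{\rm d})^2\Big[\tfrac12m_i\,\mathbf m\cdot\mathbf Q+c\,Q_i\Big].
\end{aligned}\tag{22}
$$

An index $m$ denotes contraction with $\mathbf m$.

The terms containing $\mathbf Q$ form the $1^-$ channel. We describe such a field by the pair of coefficients that multiply the parts of $\mathbf Q$ parallel and perpendicular to $\mathbf m$. The angular average of a product is $|\mathbf Q|^2$ times $(f|f')=\frac13f_1f_1'+\frac23f_2f_2'$.

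In this notation Eq. (22) reads $s_2/y^2-(1+\epsilon)s_0$, with

$$
s_2=(\tfrac{11}{20},-\tfrac3{10}),\qquad s_0=(\tfrac12+c,\;c).
$$

The leading on-shell amplitude $s=s_2-s_0$ is the field $-(c+\frac{11}{60})\mathbf Q+\frac7{20}(\mathbf m\mathbf m-\frac13)\mathbf Q$. Its squared norm is

$$
X_0=\big|c+\tfrac{11}{60}\big|^2+\tfrac{49}{1800}.\tag{23}
$$

In terms of the matrices $M$ and $M'$ of Appendix B, the principal value in Eq. (17) is $-16\epsilon(M's-Ms_0)$. The matrix $M'$ is real and antisymmetric in our scalar product, so it drops out of the rate. Combining the rest with $-\epsilon s_0$ leaves $-\epsilon\xi$, where

$$
\xi=(1-16M)s_0=\Big(-\tfrac{15}2+14\eta+(4\eta-3)c,\;\;\tfrac92-6\eta+4\eta c\Big).\tag{24}
$$

The pole in Eq. (17) gives $-8iq_0R\,\mathcal U s$, with $\mathcal U$ on shell. Since $\mathcal V$ is real and symmetric, only ${\rm Im}\,c$ contributes to the interference. Adding this contribution to $-2\,{\rm Re}(s^*|\xi)$ gives the first-order coefficient

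$$
X_1=\frac{41}{20}-\frac{43}{15}\eta+\Big(\frac{11}{10}+\frac{14}5\eta\Big){\rm Re}\,c+(8\eta-2)|c|^2+\frac{32}{\sqrt3}\,\Big|c+\frac{11}{60}\Big|^2{\rm Im}\,c .\tag{25}
$$

Inserting Eq. (14) into Eq. (6) adds

$$
\frac{32}{\sqrt3\,\pi}\,\epsilon^2\mathcal L\,\big[g_s+g_d(\mathbf m\mathbf m-\tfrac13)\big]\mathbf Q
$$

to $q_0^2\mathbf S$, where $g_s=2g_p+2g_0+\frac23g_d$. Its interference with $s$ has the coefficient

$$
X_2=\frac{64}{\sqrt3\,\pi}\,{\rm Re}\Big[\tfrac7{90}\,g_d-\big(c^*+\tfrac{11}{60}\big)g_s\Big].\tag{26}
$$

Altogether, $q_0^4\langle|\mathbf S_{1^-}|^2\rangle=X|\mathbf Q|^2$ with

$$
X=X_0+\epsilon X_1+\epsilon^2\mathcal L\,X_2+O(\epsilon^2).\tag{27}
$$

### C. Contribution from the $3^-$ channel

The terms containing $\hat Q$ in Eq. (22) describe coupled $d$ and $g$ waves. With $\hat Q^2=\hat Q_{ijk}\hat Q_{ijk}$, the angular averages are $\langle\hat Q_{imm}\hat Q_{imm}\rangle=\frac2{15}\hat Q^2$ and $\langle\hat Q_{mmm}^2\rangle=\frac2{35}\hat Q^2$. Therefore

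$$
q_0^4\,\langle|\mathbf S_{3^-}|^2\rangle=\tfrac{19}{210}\,\hat Q^2 .\tag{28}
$$

This coefficient has no correction at our order. The source is proportional to $y^{-2}$, so the principal value involves only the antisymmetric matrix $M'$. The pole term does not interfere, and $\Gamma$ has no $J=3$ component.

### D. Overall rate constant

The odd-parity terms carry the factor $Z/q_0^3$, whose first-order correction cancels by Eq. (5). Collecting the channels,

$$
\alpha_{\rm rec}=\alpha_0\Big\{(\mathcal A-\mathcal B\,El_{\rm d}^2)\,|\mathbf b\times\mathbf B|^2+\tfrac38l_{\rm d}^2\big(X|\mathbf Q|^2+\tfrac{19}{210}\hat Q^2\big)\Big\}.\tag{29}
$$

The omitted terms are of relative order $\epsilon(kl_{\rm d})^3$ and $(kl_{\rm d})^4$. The thermal averages of Appendix D give Eq. (2), with

$$
C=\frac1{2\pi\mathcal A}\left(\frac{15}4X+\frac{19}{40}-5\mathcal B\right)+O(\epsilon^2).\tag{30}
$$

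In the resonant limit,

$$
C\to C_0=\frac{15}{512\pi}\left|\frac{a_*}{R}+\frac{22}{15}\right|^2-\frac{1643}{960\pi}.\tag{31}
$$

Thus $C_0\ge-1643/960\pi\approx-0.545$ for every interaction in our class. It is negative whenever $|a_*/R+22/15|<7.64$. For real $c$, the term of first order in Eq. (30) is $(-0.939+0.756c-0.792c^2)\,\epsilon$.

### E. Comparison with the earlier calculation

Reference [8] imposes a wall at an atom-dimer distance $\sqrt3\,r_*R/2$ and finds $C>0$. Its results provide four checks of ours and locate the differences.

1. For large $r_*$, its $s$-wave term gives $C\simeq45r_*^2/2048\pi$. Equation (31) reproduces this when $a_*$ equals the wall radius.

2. Its $d$-wave term contributes $37/84$ to $2\pi C$ as $r_*\to\infty$. Keeping only incoming and outgoing $d$ waves in our calculation changes the $d$-wave amplitude $\frac7{20}$ to $\frac1{10}$, and $\frac{19}{210}$ to $\frac2{15}(\frac{11}{14})^2$. We then obtain $\frac1{120}+\frac{121}{280}=\frac{37}{84}$. The $s$–$d$ coupling and the $g$ wave, omitted there, enter at this same order.

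3. Its zero-energy kernel in the $1^+$ channel has the Mellin symbol $A_0(s)$, with $A_0(0)=-8\beta/\pi$. This confirms the combination $\beta$ that controls our logarithm.

4. Its $1^+$ correction is $+\frac9{20}El_{\rm d}^2$, whereas ours is $-\frac45El_{\rm d}^2$. Its own subleading $p$-wave equation supports our value, as follows.

With $\lambda$ the scaled atom-dimer distance of Ref. [8], that equation has the particular solution

$$
-\lambda^3-10\lambda+\frac{\epsilon}{\sqrt3}\big(-56+368\lambda^{-2}\big)+O(\epsilon^2).
$$

This follows by substitution, using the values $A_0(-1)=-16/\sqrt3$, $A_0(-3)=-64/\sqrt3$, and $A_1(-1)=2\sqrt3$ of its Mellin symbols. The solution enters with weight $-El_{\rm d}^2/20$. It therefore changes the leading singular term $16\epsilon/(\sqrt3\lambda^2)$ by the factor $1-\frac{23}{20}El_{\rm d}^2$.

The outgoing $p$ wave that cancels this term has a flux proportional to $q^3$ times the squared coefficient. The relative correction is then $(-\frac{23}{10}+\frac32)El_{\rm d}^2=-\frac45El_{\rm d}^2$.

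## VII. Summary

We have obtained the amplitude for recombination into a shallow $p$-wave dimer through order $\epsilon^2\ln\epsilon$, at any $El_{\rm d}^2$, in terms of $v$, $R$, and $a_*$. The threshold law gains two corrections that depend only on $v$ and $R$. The thermal coefficient $C$ is fixed by the atom-dimer scattering length, and in the resonant limit it has a universal lower bound.

These results are an asymptotic expansion in the usual sense of effective field theory, and we make no claim about its convergence. They do not include dipolar splitting or long-range tails of the potential. The rate counts shallow dimers only. By the same power counting, threshold loss into deep dimers scales as $v^2$, like the term $\beta\epsilon$. A measurement of $\beta$ must therefore separate the two products.

## Appendix A: One-loop integrals

Write $D_a=(\mathbf l+\mathbf a_a)^2+m_a^2$, with

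$$
(\mathbf a_0,\mathbf a_1,\mathbf a_2)=(0,\;\mathbf q/2,\;\mathbf p/2),\qquad (m_0,m_1,m_2)=(-iq,\;\kappa,\;-ib).
$$

Let $d_{ab}=|\mathbf a_a-\mathbf a_b|$ and $Y_{ab}=(m_a^2+m_b^2+d_{ab}^2)/2m_am_b$. The three-dimensional scalar integrals are known [14]:

$$
I_a[1]=-m_a,\qquad I_{ab}[1]=\frac1{d_{ab}}\arctan\frac{d_{ab}}{m_a+m_b},
$$

$$
I_{012}[1]=\frac{1}{2m_0m_1m_2\sqrt{\det Y}}\arctan\frac{\sqrt{\det Y}}{1+Y_{01}+Y_{02}+Y_{12}} .
$$

The branches are fixed by continuation from positive $m_a$ through ${\rm Re}\,m_a>0$.

The numerators are removed by a Passarino–Veltman reduction [15]. For a set $A$, consider the line or plane through the points $-\mathbf a_a$, $a\in A$. Let $\mathbf l_A$ be the point in it at which all these $D_a$ take a common value $\delta_A$. Let $\lambda_a$ be the barycentric coordinates of $\mathbf l_A$, and $\mathbf e_a$ the gradients of the barycentric coordinate functions. For $\mathbf k=\mathbf l-\mathbf l_A$,

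$$
\mathbf k_\parallel=-\tfrac12\sum_a\mathbf e_aD_a,\qquad k^2=\sum_a\lambda_aD_a-\delta_A .
$$

Rotational symmetry in the perpendicular directions, whose projector is $\Pi_\perp$, then gives

$$
I_A[\mathbf k]=-\tfrac12\sum_a\mathbf e_a\,I_{A\setminus a}[1],
$$

$$
I_A[\mathbf k\mathbf k]=\mathsf P+\frac{\Pi_\perp}{4-|A|}\Big(\sum_a\lambda_aI_{A\setminus a}[1]-\delta_AI_A[1]-{\rm tr}\,\mathsf P\Big),
$$

where $\mathsf P=-\frac12\sum_a\mathbf e_a\otimes I_{A\setminus a}[\mathbf k]$. The recursion ends with $I_a[\mathbf l+\mathbf a_a]=0$. Collinear momenta are obtained as a limit.

## Appendix B: Partial-wave kernel

Consider a field $f_1\,\mathbf mY_J(\mathbf m)+f_2\,\nabla_{\mathbf m}Y_J$, where $Y_J$ is a spherical harmonic. Its components have weights $1$ and $J(J+1)$ in the scalar product.

At $E=0$, project $\mathcal V(\mathbf n,y\mathbf m)$ parallel and perpendicular to the unit vector $\mathbf n$, using harmonics with azimuthal numbers 0 and 1 about $\mathbf n$. The kernel acts on $(f_1,f_2)$ as $\langle N/\Delta\rangle_x$, where $\Delta=1+xy+y^2$ and

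$$
N=\begin{pmatrix}(xy+\frac12)(x+\frac y2)P_J&(xy+\frac12)(1-x^2)P_J'\\[4pt] \dfrac{y(x+\frac y2)(1-x^2)P_J'}{J(J+1)}&y(1-x^2)\Big[\dfrac{xP_J'}{J(J+1)}-P_J\Big]\end{pmatrix}.
$$

Here $P_J(x)$ is a Legendre polynomial. For $J=0$ only the first entry exists. In the $1^+$ channel, $N=-\frac12y(1-x^2)$.

Write $N=N_0+N_1y+N_2y^2$ and $w=\sqrt{4-x^2}$. Extend the $y$ integrals to the real line using $(x,y)\to(-x,-y)$, drop power divergences, and take the residue at $y=(-x+iw)/2$. For odd parity,

$$
M=\frac2{\sqrt3\pi}\int_0^\infty dy\,\Big\langle\frac N\Delta\Big\rangle_x=\frac1{\sqrt3}\Big\langle\frac{2N_0-xN_1+(x^2-2)N_2}{w}\Big\rangle_x,
$$

$$
M'=\frac2{\sqrt3\pi}\,{\rm P}\!\int_0^\infty\frac{dy}{y^2-1}\Big\langle\frac N\Delta\Big\rangle_x=\frac1{\sqrt3}\Big\langle\frac{N_2-N_0}{w}\Big\rangle_x,
$$

$$
M_E=\frac2{\sqrt3\pi}\int_0^\infty dy\,\Big\langle\frac N{\Delta^2}\Big\rangle_x=\frac2{\sqrt3}\Big\langle\frac{2N_0-xN_1+2N_2}{w^3}\Big\rangle_x .
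$$

For even parity,

$$
M_+=\frac2{\sqrt3\pi}\int_0^\infty\frac{dy}y\Big\langle\frac N\Delta\Big\rangle_x=\frac1{\sqrt3}\Big\langle\frac{2N_1-x(N_0+N_2)}{w}\Big\rangle_x .
$$

The matrix $N_2-N_0$ has zero diagonal, and its off-diagonal entries have the ratio $-J(J+1)$. Hence $M'$ is antisymmetric in the weighted product for every odd $J$.

The moments needed, for $j=0,1,2$, are

$$
\tfrac2{\sqrt3}\langle x^{2j}/w\rangle_x=\eta,\;\;2\eta-1,\;\;6\eta-\tfrac72;\qquad 
\tfrac2{\sqrt3}\langle x^{2j}/w^3\rangle_x=\tfrac16,\;\;\tfrac23-\eta,\;\;\tfrac{11}3-6\eta .
$$

In the $1^-$ channel they give

$$
M=\begin{pmatrix}1-\frac74\eta&\frac32\eta-\frac34\\ \frac34\eta-\frac9{16}&\frac58-\eta\end{pmatrix},\qquad 
M_E=\begin{pmatrix}\frac{17}4\eta-\frac52&\frac52-4\eta\\ \frac54-2\eta&\frac52\eta-\frac32\end{pmatrix}.
$$

In the even channels,

$$
M_+^{0^+}=\tfrac54\eta-\tfrac12,\qquad M_+^{1^+}=-\tfrac12(1-\eta),\qquad 
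M_+^{2^+}=\begin{pmatrix}\frac{37}8\eta-\frac{11}4&\frac{45}8-9\eta\\ \frac{15}{16}-\frac32\eta&\frac72\eta-2\end{pmatrix}.
$$

## Appendix C: The logarithmic term

Logarithms come from internal momenta between $q$ and $1/R$. In that range, with $\mathbf l=l\mathbf m$, we expand $(l^2/D_0)\,\mathcal U(\mathbf l,\mathbf p)=U_0+U_1/l+U_2/l^2+\cdots$. In dyadic notation,

$$
\begin{aligned}
U_0&=\tfrac12\mathbf m\mathbf m+c,\qquad U_1=\mathbf p\mathbf m+\tfrac14\mathbf m\mathbf p-\tfrac12\mathbf m\mathbf m\,(\mathbf m\cdot\mathbf p),\\
U_2&=\tfrac12\mathbf p\mathbf p-(\mathbf m\cdot\mathbf p)\big(\mathbf p\mathbf m+\tfrac14\mathbf m\mathbf p\big)+\tfrac12\mathbf m\mathbf m\big[(\mathbf m\cdot\mathbf p)^2-p^2+E\big]+q^2U_0 .
\end{aligned}\tag{C1}
$$

Denote the full series by $U$, and by $\bar U$ the same series with $\mathbf p$ replaced by $\mathbf q$.

Two terms of order $R^2$ contain logarithms. They are the second term of Eq. (11) used once, and its first term used twice:

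$$
-\frac{8\sqrt3}\pi R^2\int dl\;l\Big(1-\frac{2E}{l^2}\Big)\langle\bar U^{\mathsf T}U\rangle
+\frac{256}{\pi^2}R^2\iint dl\,dl'\,\big\langle\bar U^{\mathsf T}(\mathbf l)\,\mathcal V(\mathbf l,\mathbf l')\,U(\mathbf l')\big\rangle .
$$

A constant $c$ in place of the middle $\mathcal V$ would factorize the double integral and give no logarithm.

Set $l'=yl$ and collect the terms proportional to $\int dl/l=\mathcal L+O(1)$. The $y$ integrals are those of Appendix B. By parity they have no logarithmic divergence, so no $\mathcal L^2$ appears, and their power divergences renormalize $c$. The result has the form of Eq. (12), with

$$
\begin{aligned}
\Gamma={}&\langle\bar U_2^{\mathsf T}(1-16M)U_0\rangle+\langle[(1-16M)U_0]^{\mathsf T}U_2\rangle\\
&-E\,\langle U_0^{\mathsf T}(2+16M_E)U_0\rangle+\langle\bar U_1^{\mathsf T}(1-16M_+)U_1\rangle .
\end{aligned}\tag{C2}
$$

Let these matrices act on a constant vector $\mathbf e$. Then $U_0\mathbf e$ is the $1^-$ field $s_0$ built on $\mathbf e$. The $1^-$ part of $U_2\mathbf e$ is the sum of two fields:

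- $p^2(-\frac7{12},\frac16)+E(\frac12,0)+q^2s_0$, built on $\mathbf e$;
- $(\frac1{20},\frac15)$, built on $\mathbf p(\mathbf p\cdot\mathbf e)-\frac13p^2\mathbf e$.

With $\xi$ from Eq. (24), the first three terms of Eq. (C2) give

$$
g_p=\big(\xi\,\big|\,(-\tfrac7{12},\tfrac16)\big),\qquad g_d=\big(\xi\,\big|\,(\tfrac1{20},\tfrac15)\big),\qquad g_0=(\xi|s_0),
$$

$$
g_E=\tfrac13\xi_1-\big(s_0\,\big|\,(2+16M_E)s_0\big).
$$

For the last term, decompose $t_{ij}=p_ie_j$ into its trace, its antisymmetric part $t^A$, and its symmetric traceless part $t^S$. The components of $U_1\mathbf e$ are:

- $\frac5{12}\mathbf m\,{\rm tr}\,t$ in the $0^+$ channel;
- $t^A\mathbf m$ in the $1^+$ channel;
- $(\frac12,\frac12)$ with $Y_2=\mathbf m\cdot t^S\mathbf m$ in the $2^+$ channel.

Using $\langle|t^A\mathbf m|^2\rangle=\frac13t^A_{ij}t^A_{ij}$ and $\langle Y_2^2\rangle=\frac2{15}t^S_{ij}t^S_{ij}$, we obtain

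$$
h_0=\tfrac{25}{144}\big(1-16M_+^{0^+}\big),\qquad h_1=\tfrac13\big(1-16M_+^{1^+}\big),\qquad h_2=\tfrac2{15}\Big[\tfrac74-4\big(\tfrac{61}8\eta-\tfrac72\big)\Big].
$$

These are the values in Eq. (15).

As a check, the last term of Eq. (C2) can be traced over Cartesian indices without partial waves. This gives

$$
3h_0+3h_1+5h_2=\frac{43}{16}-\frac{32}{\sqrt3}\Big\langle\frac{\frac7{64}+\frac1{32}x^2+\frac38x^4}{w}\Big\rangle_x=\frac{387}{16}-\frac{155}4\eta,
$$

in agreement with Eq. (15).

## Appendix D: Thermal average

In a nondegenerate gas, $\mathbf b$ and $\mathbf B$ have the normalized weight $(\pi k_BT)^{-3}e^{-E/k_BT}$. Thus $\mathbf z$ is a complex Gaussian vector with $\langle z_iz_j^*\rangle_T=k_BT\,\delta_{ij}$. Wick's theorem gives

$$
\langle|\mathbf b\times\mathbf B|^2\rangle_T=\tfrac32(k_BT)^2,\qquad \langle E\,|\mathbf b\times\mathbf B|^2\rangle_T=\tfrac{15}2(k_BT)^3,
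$$

$$
\langle|\mathbf Q|^2\rangle_T=15(k_BT)^3,\qquad \langle Q_{ijk}Q_{ijk}\rangle_T=30(k_BT)^3 .
$$

Since $\hat Q^2=Q_{ijk}Q_{ijk}-\frac35|\mathbf Q|^2$, we have $\langle\hat Q^2\rangle_T=21(k_BT)^3$. Inserting these averages into Eq. (29), with $k_BT=k_T^2/2\pi$, gives Eqs. (2) and (30).
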